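# Sharp $L^1$-projective conditions for the invariance principle for random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny, Dedecker and Merlevède proved a central limit theorem for random fields under a summability condition on $L^1$ norms of conditional expectations. For the weak invariance principle they imposed the same summability on conditional expectations of products, and left open whether this is needed. We replace the summability for products by a weaker pointwise bound. Under a slightly faster decay of the first coefficients, we remove the condition on products altogether. For bounded fields in dimension $d\ge2$ we obtain a necessary and sufficient condition on the two rates. In particular, the hypothesis of their central limit theorem does not imply the invariance principle.

## 1. Setting and results

### 1.1 Setting

Let $(T^k)_{k\in\mathbb Z^d}$ be a probability-preserving action with at least one ergodic generator. Let $\mathcal F_k=T^{-k}\mathcal F_0$ be a commuting filtration: the operators $E_k=E(\cdot\mid\mathcal F_k)$ satisfy $E_iE_j=E_{i\wedge j}$. Write $E^r_t$ for conditional expectation given $\mathcal F^r_t=\bigvee_{k_r\le t}\mathcal F_k$. These operators commute, and $E_k=\prod_rE^r_{k_r}$. Let $f\in L^2(\mathcal F_0)$ be centred and nonzero, and put $X_k=f\circ T^k$.

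Inequalities between vectors are coordinatewise, $[0,n)=\prod_r[0,n_r)\cap\mathbb Z^d$, and $|n|=\prod_r n_r$. For a family $Z=(Z_k)$ put
$$S_B(Z)=\sum_{k\in B}Z_k,\qquad S_n(Z)=S_{[0,n)}(Z),\qquad S_n^*(Z)=\max_{0\le k\le n}|S_k(Z)|.$$
Let $W_n(Z)\in C([0,1]^d)$ be the multilinear interpolation of the values $S_k(Z)/\sqrt{|n|}$ at the points $(k_r/n_r)_r$. We write $n\to\infty$ for $\min_r n_r\to\infty$. The *weak invariance principle* (WIP) says that $W_n(X)$ converges in law to a constant multiple of the Brownian sheet.

Let $\varphi_M(x)=(x\wedge M)\vee(-M)$, and fix any $M_0\ge0$. Define
$$\gamma_r(t)=\|E^r_{-t}f\|_1,\qquad \rho_r(t)=\|E^r_{-t}f\|_2,$$
$$\theta_r(t)=\sup_{M>M_0}\ \sup_{\substack{i,j\ge0\\ i_r,j_r\ge t}}\frac1M\big\|E_0[\varphi_M(X_i)\varphi_M(X_j)]-E[\varphi_M(X_i)\varphi_M(X_j)]\big\|_1 .$$
For bounded $f$, the choice $M_0=\|f\|_\infty$ removes the truncation. We write $\gamma(t),\rho(t),\theta(t)$ for the maxima over $r$. Finally, put
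$$\Phi(t)=E\,|f|(|f|-t)_+,\qquad H(u)=\inf_{t\ge0}\,(tu+\Phi(t)),\qquad v_m=2^{dm}.$$
By Lemma 5, $H(u)$ is the quantile integral $\int_0^uQ_f\circ G_f$ used in [CDM]. For bounded $f$ we have $H(u)\le\|f\|_\infty u$.

### 1.2 Previous results

Cuny, Dedecker and Merlevède [CDM, Theorem 1] proved that
$$\sum_{k\ge0}H\big(\min_r\gamma_r(k_r)\big)<\infty \tag{C}$$
implies the following approximation property.

**(A)** There is $D_0\in L^2(\mathcal F_0)$, with $E^r_{-1}D_0=0$ for all $r$, such that $D_k=D_0\circ T^k$ satisfies $\|S_n(X-D)\|_2=o(\sqrt{|n|})$ as $n\to\infty$.

Under (C) they deduce the central limit theorem, with variance $ED_0^2=\sum_k\operatorname{Cov}(X_0,X_k)$. They remark that it "seems difficult" to obtain the WIP under (C). Their WIP [CDM, Theorem 12] assumes both
$$\sum_t t^{d-1}H(\gamma(t))<\infty\qquad\text{and}\qquad\sum_t t^{d-1}H(\theta(t))<\infty. \tag{C$'$}$$
For unbounded $f$ it also requires the first condition uniformly for the centred truncations of $f$.

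The WIP is also known under two $L^2$ conditions:

- Hannan's condition $\sum_k\|\prod_r(E^r_0-E^r_{-1})X_k\|_2<\infty$ (Volný and Wang [VW]).
- The Maxwell–Woodroofe condition $\sum_n|n|^{-3/2}\|E_0S_n(X)\|_2<\infty$ (Giraudo [G]).

In terms of $\rho$, these give the WIP when $\sum_m\sqrt{v_m}\,\rho(2^m)<\infty$.

Dedecker used the lexicographic order and the criterion
$$\sum_{k<_{\rm lex}0}\big\|X_k\,E(X_0\mid X_j:\ j<_{\rm lex}0,\ \|j\|_\infty\ge\|k\|_\infty)\big\|_p<\infty. \tag{D$_p$}$$
He proved the central limit theorem for $p=1$ [D1], and the WIP along cubes for $p>1$ and $f\in L^{2p}$ [D2]. When $d=1$, the $L^1$ criterion of Dedecker and Rio [DR] gives the WIP, and no condition on $\theta$ is needed.

### 1.3 New results

A *gauge* is a nondecreasing real sequence $(L_m)_{m\ge1}$ with $L_1\ge1$ and $L_m/m$ nonincreasing.

A *chain* is a sequence of vectors $N^0\le N^1\le\cdots$ whose coordinates lie in $\{1,2,4,\dots\}$, with $|N^m|=v_m$. Given a chain, put $\bar\gamma_m=\max_r\gamma_r(N^m_r)$, and define $\bar\rho_m$ and $\bar\theta_m$ likewise. The *cubic chain* $N^m=(2^m,\dots,2^m)$ gives $\bar\gamma_m=\gamma(2^m)$. Other chains allow different rates in different directions.

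**Theorem 1.** Assume (A). Suppose that, for some chain and some gauge with $L_m=o(m)$,
$$v_mH(\bar\gamma_m)\to0, \tag{1}$$
$$v_mH(\bar\theta_m)=O(2^{L_m}), \tag{2}$$
$$\sum_{m\le j\le m+L_m}\sqrt{v_j}\,\bar\rho_j\to0. \tag{3}$$
Then $S_n^*(X-D)/\sqrt{|n|}\to0$ in probability, and the WIP holds.

Since $\bar\rho_j^{\,2}\le H(\bar\gamma_j)$, condition (3) follows from (1) when $L_m\equiv1$. The first condition in (C′) implies (C), and it implies (1) for the cubic chain. Hence the WIP holds under
$$\sum_t t^{d-1}H(\gamma(t))<\infty\qquad\text{and}\qquad H(\theta(t))=O(t^{-d}).$$
This special case already contains both parts of [CDM, Theorem 12].

The next theorem has no condition on products.

**Theorem 2.** Assume (A) and $f\in L^p$ for some $p>2$. If
$$\sum_{j=m}^{2m}\sqrt{v_j}\,\rho(2^j)\to0, \tag{4}$$
then the conclusions of Theorem 1 hold.

For bounded fields and isotropic rates, these two theorems are optimal.

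**Theorem 3.** Let $d\ge2$, let $(\Gamma_m)$ be nonnegative and nonincreasing, and let $(L_m)$ be any gauge. The following are equivalent.

(a) Every bounded field as in §1.1 with $\gamma(2^m)=O(\Gamma_m)$ and $\theta(2^m)=O(2^{L_m}/v_m)$ satisfies the WIP.

(b) $\displaystyle\sum_m v_m\Gamma_m<\infty$ and $\displaystyle\sum_{m\le j\le m+L_m}\sqrt{v_j\Gamma_j}\to0$.

If only the second condition in (b) fails, there is a $\pm1$-valued counterexample adapted to an i.i.d. field. It satisfies (C), (D$_1$), and the central limit theorem with positive variance, but $W_n(X)$ is not tight along cubes.

For $L_m=dm$, the restriction on $\theta$ in (a) is void. Theorem 3 shows that neither (C) nor (D$_1$) implies the WIP when $d\ge2$.

**Corollary 4.** For bounded fields in dimension $d\ge2$, the following hold.

| Assumption on $\gamma$ | The WIP holds if | The WIP can fail with |
|---|---|---|
| $\sum t^{d-1}\gamma(t)<\infty$ | $\theta(t)=O(t^{-d})$ | $\theta(t)=O(t^{-d}\psi(t))$, for any given $\psi\to\infty$ |
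| $\gamma(t)=O(t^{-d}\log^{-\alpha}t)$, $1<\alpha\le2$ | $\theta(t)\le t^{-d}e^{o(\log^{\alpha/2}t)}$ | $\theta(t)=O(t^{-d}e^{\varepsilon\log^{\alpha/2}t})$, for any given $\varepsilon>0$ |
| $\gamma(t)=o(t^{-d}\log^{-2}t)$ | always | never |

Section 6 gives a field covered by the last row that satisfies neither (C′), nor Hannan's condition, nor the Maxwell–Woodroofe condition.

## 2. Tools

Constants $C,c>0$ may change from line to line. Besides the implication (C)$\Rightarrow$(A), we use three known facts.

- Cairoli's inequality [K]: $\|\sup_k|E_kY|\|_p\le(p/(p-1))^d\|Y\|_p$ for $p>1$.
- For $D$ as in (A), the family $S_n^*(D)^2/|n|$ is uniformly integrable [VW, Lemma 3.1].
- Such a field $D$ satisfies the WIP when one generator is ergodic [CDV, V].

**Reduction.** Under (A), the conclusions of Theorems 1 and 2 follow from
$$\lim_{\lambda\to\infty}\lambda^2\limsup_{n\to\infty}P\big(S_n^*(X)>\lambda\sqrt{|n|}\big)=0. \tag{5}$$
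Indeed, the $\delta$-modulus of continuity of $W_n(X)$ is at most $C|n|^{-1/2}$ times the largest of $O(1/\delta)$ translates of variables $S_{n'}^*(X)$. Here $n'$ is $n$ with one coordinate $n_r$ replaced by $\lceil\delta n_r\rceil$. So (5) and a union bound give asymptotic equicontinuity of $W_n(X)$. The processes $W_n(D)$ are also asymptotically equicontinuous. By (A), $W_n(X-D)\to0$ in probability at each point, hence uniformly.

Property (A) also gives
$$\|S_n(X)\|_2^2\le C|n|\quad\text{for all }n. \tag{6}$$
This is immediate when all sides are at least some fixed $t_0$. In general, use $1_{[0,n_r)}=1_{[0,n_r+t_0)}-1_{[n_r,n_r+t_0)}$ in each coordinate.

**Lemma 5.**

(i) $H$ is nondecreasing, concave and subadditive, and $H(u)\ge cu$ on $[0,\|f\|_1]$. On this interval $H(u)=\int_0^uQ_f\circ G_f$, where $Q_f$ is the decreasing rearrangement of $|f|$ and $G_f$ is the inverse of $s\mapsto\int_0^sQ_f$.

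(ii) $H(u)\ge\min(Mu,\Phi(M))$ for every $M>0$.

(iii) $\rho_r(t)^2\le H(\gamma_r(t))$.

(iv) Let $Y=\varphi_M(X_i)\varphi_M(X_j)$ and $V=E_0Y-EY$. If $\|V\|_1\le Mu$, then $E|V|^{3/2}\le32MH(u)$.

*Proof.* (i) $H$ is an infimum of nondecreasing affine functions, and $H(0)=0$. If $u=\int_0^sQ_f$, then
$$tu+\Phi(t)=\int_0^stQ_f+\int_0^1Q_f(Q_f-t)_+\ge\int_0^sQ_f^2=\int_0^uQ_f\circ G_f,$$
with equality at $t=Q_f(s)$. In particular $H(\|f\|_1)=Ef^2>0$, and concavity gives the linear lower bound.

(ii) Consider $t\ge M$ and $t<M$ separately.

(iii) For $g=E^r_{-t}f$ and $s\ge0$ we have $g^2\le s|g|+|g|(|g|-s)_+$. The last term is a convex function of $g$, so its mean is at most $\Phi(s)$.

(iv) For $t\ge0$ put $Y'=Y1_{|Y|>4t^2}$ and $V'=E_0Y'-EY'$. Then
$$E|Y'|^{3/2}\le2M\,E(f^2;|f|>2t)\le4M\Phi(t).$$
Since $|V-V'|\le8t^2$, we have $|V|\le2|V'|$ wherever $|V|>16t^2$. Therefore
$$E|V|^{3/2}\le4tE|V|+8E|Y'|^{3/2}\le32M(tu+\Phi(t)).\qquad\square$$

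The next two lemmas hold for any commuting filtration and need no stationarity.

**Lemma 6.** Let $p\ge2$ and let $N$ be a vector of positive integers. Suppose each $Z_k$ is $\mathcal F_k$-measurable, $\|Z_k\|_p\le a$, and $E^r_{k_r-N_r}Z_k=0$ for all $r$. Then
$$\|S_n^*(Z)\|_p\le C_{p,d}\,a\sqrt{|n|\,|n\wedge N|}.$$

*Proof.* Split $[0,n)$ into residue classes modulo $N$. There are $|n\wedge N|$ nonempty classes, each with at most $2^d|n|/|n\wedge N|$ points. On each class the $Z_k$ are martingale differences in every direction. On each class apply Cairoli's inequality, and then Burkholder's inequality $\|\sum d_i\|_p^2\le C_p\sum\|d_i\|_p^2$ once in each direction. Add the resulting bounds. $\square$

The following is a nonstationary third-moment form of the Rosenthal inequalities of Merlevède and Peligrad [MP] and of [CDM, Theorem 17]. The dyadic induction is theirs.

**Lemma 7.** Let the coordinates of $n$ be powers of two, and let $Z_k\in L^3(\mathcal F_k)$. Let $\ell\le n$ range over the vectors with coordinates in $\{1,2,4,\dots\}$. Let $\mathcal D_\ell$ be the partition of $[0,n)$ into translates of $[0,\ell)$, and let $q(B)$ be the smallest point of a box $B$. Then
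$$\|S_n^*(Z)\|_3\le6^d\sum_{\ell}\Big(\sum_{B\in\mathcal D_\ell}\big\|E_{q(B)}[S_B(Z)^2]\big\|_{3/2}^{3/2}\Big)^{1/3}.$$

*Proof.* For $J\subset[d]=\{1,\dots,d\}$ put $E_B^J=\prod_{r\in J}E^r_{q(B)_r}$, which is a conditional expectation, and
$$a(\ell,J)^3=\sum_{B\in\mathcal D_\ell}E\big[(E_B^JS_B^2)^{3/2}\big].$$

Fix $r\notin J$, and let $\ell^+\le n$ be $\ell$ with its $r$-th coordinate doubled. Split $B\in\mathcal D_{\ell^+}$ into its lower and upper halves $B',B''\in\mathcal D_\ell$. With $t=q(B'')_r$, put
$$u=(E_B^JS_{B'}^2)^{1/2},\qquad w=(E_B^JS_{B''}^2)^{1/2},\qquad \bar w=(E^r_tw^2)^{1/2}=(E_{B''}^{J\cup\{r\}}S_{B''}^2)^{1/2}.$$
By commutation, $u$ is $\mathcal F^r_t$-measurable. The conditional Minkowski and Jensen inequalities give
$$E(E_B^JS_B^2)^{3/2}\le E(u+w)^3\le Eu^3+Ew^3+3Eu^2\bar w+3Eu\bar w^2 .$$
Sum over $B$ and apply Hölder's inequality. With $a=a(\ell,J)$ and $b=a(\ell,J\cup\{r\})$ we get
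$$a(\ell^+,J)^3\le a^3+3a^2b+3ab^2\le(a+b)^3 .$$
If $\ell_r=1$, then $a=b$ by adaptedness. Iterating in each direction outside $J$ yields
$$a(\ell,J)\le2^d\sum_{\ell'\le\ell,\ \ell'_r=\ell_r\ (r\in J)}a(\ell',[d]). \tag{7}$$

Now let $1\le k\le n$. Write $1_{[0,k_r)}=1_{[0,n_r)}-1_{[k_r,n_r)}$, and split $[k_r,n_r)$ into dyadic intervals of distinct lengths. This expresses $S_k$ as a signed sum of terms $S_B$, with at most one $B$ from each $\mathcal D_\ell$. For such a box, $q(B)_r\ge k_r$ for every $r$ in $J(\ell)=\{r:\ell_r<n_r\}$. Hence $E_kS_B=E_kE_B^{J(\ell)}S_B$, and
$$|S_k|=|E_kS_k|\le E_k\sum_\ell\max_{B\in\mathcal D_\ell}\big(E_B^{J(\ell)}S_B^2\big)^{1/2}.$$
Cairoli's inequality gives $\|S_n^*\|_3\le(3/2)^d\sum_\ell a(\ell,J(\ell))$. Apply (7), noting that each $\ell'$ arises from at most $2^d$ vectors $\ell$. $\square$

**Block projections.** Given a chain, the *$m$-blocks* are the boxes $\prod_r[b_rN^m_r,(b_r+1)N^m_r)$, $b\in\mathbb Z^d$. For $k$ in the block with index $b$, put
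$$\Delta^m_k=\prod_r\big(\mathrm{Id}-E^r_{(b_r-1)N^m_r}\big).$$
This operator depends only on the block. We have $N_r^m\le k_r-(b_r-1)N^m_r<2N^m_r$. Expanding the product gives
$$\|X_k-\Delta_k^mX_k\|_1\le2^d\bar\gamma_m,\qquad\|X_k-\Delta^m_kX_k\|_2\le2^d\bar\rho_m. \tag{8}$$
The field $Z^j_k=(\Delta_k^{j+1}-\Delta^j_k)X_k$ satisfies the hypotheses of Lemma 6 with $N=2N^{j+1}$. Therefore
$$\|S_n^*(Z^j)\|_2\le C\bar\rho_j\sqrt{|n|\,|n\wedge2N^{j+1}|}\le C\sqrt{|n|v_j}\,\bar\rho_j. \tag{9}$$

## 3. Proof of Theorem 1

As in [CDM], we truncate and form blocks. The new point is to use two scales $m\le h$. Dependence beyond scale $h$ is negligible in $L^1$. Dependence below scale $m$ is controlled in $L^3$ by (2). Only about $L_m$ scales lie in between, and (3) controls these in $L^2$.

**Proposition 8.** Assume (A), (1) and (2). Suppose that $L_m\le m/4$, $M>M_0$ and $v_m\Phi(M)\le2^d$. Then $Z_k=\Delta^m_k\varphi_M(X_k)$ satisfies
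$$\|S_n^*(Z)\|_3\le C|n|^{1/2}+C\big(|n|Mv_m2^{L_m}\big)^{1/3},$$
with $C$ independent of $n$, $m$ and $M$.

*Proof.* We may assume that the coordinates of $n$ are powers of two. Write $N=N^m$, $X'_k=\varphi_M(X_k)$, and $\mu=E|X_0-X_0'|\le\Phi(M)/M$.

*Step 1: pairs.* Let $i,j\ge0$ satisfy $|i_r-j_r|<N_r$ for all $r$. Put $V_{ij}=E_0(X'_iX'_j)-E(X'_iX'_j)$ and $\langle i\rangle=\prod_r(1+i_r)$. We claim that
$$E|V_{ij}|^{3/2}\le CM2^{L_m}\langle i\rangle^{-1}\max(1,\langle i\rangle/v_m)^{1/4}. \tag{10}$$
If $\langle i\rangle\le v_2$, this follows from $E|X_0'|^3\le MEf^2$. Otherwise choose $s\ge1$ with $v_{s+1}<\langle i\rangle\le v_{s+2}$. Then $i_r\ge2N^s_r$ for some $r$. There are two cases.

If $j_r\ge N_r^s$, then $\|V_{ij}\|_1\le M\bar\theta_s$, and $H(\bar\theta_s)\le C2^{L_s}/v_s$ by (2).

If $j_r<N^s_r$, then $N^s_r<i_r-j_r<N^m_r$, so $s<m$. Since $E_0(X_i'X_j')=E_0(X_j'E^r_{j_r}X_i')$, we get $\|V_{ij}\|_1\le2M(\bar\gamma_s+\mu)$. Moreover $H(\mu)\le M\mu+\Phi(M)\le2\Phi(M)\le C/v_s$. By (1) and subadditivity, $H(2\bar\gamma_s+2\mu)\le C/v_s$.

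In both cases Lemma 5(iv) gives $E|V_{ij}|^{3/2}\le CM2^{L_s}/v_s$. The gauge property and $L_m\le m/4$ give $L_s\le L_m+(s-m)_+/4$. This proves (10).

*Step 2: boxes.* Let $B\in\mathcal D_\ell$ and $q=q(B)$. The $m$-blocks cut $B$ into cells $I$ of shape $\ell\wedge N$. With $Y_I=S_I(X')$, we have $S_B(Z)=\sum_I\Delta_IY_I$, where $\Delta_I$ is the projection of the block containing $I$.

Suppose two cells $I,I'$ have block indices with $b'_r\ge b_r+2$, and put $t=(b'_r-1)N_r>q_r$. Then $\Delta_IY_I$ is $\mathcal F^r_t$-measurable and $E^r_t\Delta_{I'}Y_{I'}=0$. So these two terms are orthogonal under $E_q$. Splitting the block indices into $2^d$ parity classes gives
$$E_q[S_B(Z)^2]\le2^d\sum_IE_q[(\Delta_IY_I)^2].$$
Each $\Delta_I$ is a signed sum of $2^d$ conditional expectations that commute with $E_q$. Jensen's inequality and stationarity therefore give
$$\|E_q[S_B(Z)^2]\|_{3/2}\le8^d\sum_I\|E_qY_I^2\|_{3/2}\le8^d\sum_I\Big(EY_I^2+\sum_{i,j\in I-q}\|V_{ij}\|_{3/2}\Big).$$

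By (6) and $E(X_0-X_0')^2\le\Phi(M)$,
$$EY_I^2\le C|\ell\wedge N|+2|\ell\wedge N|^2\Phi(M)\le C|\ell\wedge N|.$$
For the other term use (10) and $\sum_{i\in[0,\ell)}\langle i\rangle^{-2/3}\le3^d|\ell|^{1/3}$. We obtain
$$\|E_q[S_B(Z)^2]\|_{3/2}\le C|\ell|+C(M2^{L_m})^{2/3}\,|\ell\wedge N|\,|\ell|^{1/3}\Big(\frac{|\ell\vee N|}{|N|}\Big)^{1/6}.$$

*Step 3: summation.* There are $|n|/|\ell|$ boxes in $\mathcal D_\ell$. So the term of index $\ell$ in Lemma 7 is at most
$$C|n|^{1/3}|\ell|^{1/6}+C\big(|n|Mv_m2^{L_m}\big)^{1/3}\prod_r\min\Big\{\Big(\frac{\ell_r}{N_r}\Big)^{1/3},\Big(\frac{\ell_r}{N_r}\Big)^{-1/12}\Big\}.$$
Summing the geometric series in each $\ell_r$ proves the proposition. $\square$

**Choice of the scales.** Fix $\eta\in(0,1)$ and write $x=\sqrt{|n|}$. By (1) and Lemma 5(i), $v_j\bar\gamma_j\to0$. Choose $j_0$ such that
$$v_jH(\bar\gamma_j)\le\eta\quad\text{and}\quad M_0v_j\bar\gamma_j\le\eta\qquad(j\ge j_0).$$
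Let $h$ be the least integer greater than $j_0$ with $x\bar\gamma_h\le\eta$, and put $M=x/v_{h-1}$. For all large $x$,
$$M>M_0\qquad\text{and}\qquad v_{h-1}\Phi(M)\le\eta. \tag{11}$$
If $h=j_0+1$, this holds because $M=x/v_{j_0}$ is large. Otherwise $v_{h-1}M\bar\gamma_{h-1}=x\bar\gamma_{h-1}>\eta$. This gives the first inequality in (11), and Lemma 5(ii) with $u=\bar\gamma_{h-1}$ gives the second.

Let $m$ be the least positive integer with $m+L_m\ge h$. If $j_0$ was chosen large enough, then $L_m\le m/4$ and the sum in (3) is at most $\eta$. Since $L_m-L_{m-1}\le L_m/m\le1$, we have
$$m\le h\le m+L_m\le h+2.$$
Hence $v_m\Phi(M)\le2^d$ and $Mv_m2^{L_m}\le8^dx$.

**Conclusion.** Decompose
$$X_k=\Delta^m_k\varphi_M(X_k)+\Delta^m_k\big(X_k-\varphi_M(X_k)\big)+\sum_{j=m}^{h-1}Z^j_k+\big(X_k-\Delta^h_kX_k\big).$$
We bound $S_n^*$ for each of the four fields.

1. By Proposition 8, the first has $\|S_n^*\|_3\le Cx$.
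2. By (11), the second has $\|S_n^*\|_1\le2^dx^2\Phi(M)/M\le2^d\eta x$.
3. By (9), the third has $\|S_n^*\|_2\le C\eta x$.
4. By (8), the fourth has $\|S_n^*\|_1\le2^dx^2\bar\gamma_h\le2^d\eta x$.

The constants do not depend on $\eta$. Thus
$$\limsup_{n\to\infty}P(S_n^*(X)>\lambda x)\le C\lambda^{-3}+C\eta/\lambda .$$
Letting $\eta\to0$ gives (5). $\square$

## 4. Proof of Theorem 2

Use the cubic chain. Fix $\varepsilon>0$ with $\varepsilon(1+d/2)<1/2-1/p$. Put $\nu=\min_rn_r$, $m=\lfloor\varepsilon\log_2\nu\rfloor$ and $Z_k=\Delta^m_kX_k$.

*Large scales.* By (8), $X-Z=\sum_{j\ge m}Z^j$ in $L^2$. The first inequality in (9) gives
$$\|S_n^*(X-Z)\|_2\le C\sqrt{|n|}\sum_{j\ge m}\sqrt{v_j}\,\rho(2^j)\min(1,\nu2^{-j})^{1/2}.$$
The range $m\le j\le\log_2\nu$ is covered by a bounded number of intervals $[m',2m']$ with $m'\ge m$. The remaining terms sum to at most $C\sup_{j\ge m}\sqrt{v_j}\,\rho(2^j)$. So by (4) the right side is $o(\sqrt{|n|})$.

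*Grid points.* We have $\Delta_k^mD_k=D_k$. Hence for each $m$-block $B$, the variable $S_B(Z-D)$ is an orthogonal projection of $S_B(X-D)$. By (A), its $L^2$ norm is $o(\sqrt{v_m})$, uniformly in $B$. Indexed by $b$, these block sums satisfy the hypotheses of Lemma 6 for the filtration $(\mathcal F_{2^m(b+\mathbf 1)})_b$ and $N=(2,\dots,2)$. Thus
$$\Big\|\max_{k\in2^m\mathbb Z^d,\ 0\le k\le n}|S_k(Z-D)|\Big\|_2=o(\sqrt{|n|}).$$

*Other points.* Round $k$ down to a grid point $\bar k$. Changing one coordinate at a time writes $S_k(Z)-S_{\bar k}(Z)$ as a sum of at most $d2^m$ terms. Each term is the sum of $Z$ over a set
$$\{i:\ i_r=t,\ \ 0\le i_s<k'_s\text{ for }s\ne r\},\qquad 0\le t<n_r,\quad k'\le n.$$
For fixed $r$ and $t$, Lemma 6 bounds the $L^p$ norm of the maximum over $k'$ by $C\|f\|_p\sqrt{v_m|n|/n_r}$. Taking the maximum over $t$ costs a factor $n_r^{1/p}$. Therefore
$$\big\|\max_{k\le n}|S_k(Z)-S_{\bar k}(Z)|\big\|_p\le C2^{m(1+d/2)}\nu^{1/p-1/2}\sqrt{|n|}=o(\sqrt{|n|}).$$

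Together, these estimates bound $S_n^*(X)$ by $S_n^*(D)$ plus a term that is $o(\sqrt{|n|})$ in $L^2$. Uniform integrability of $S_n^*(D)^2/|n|$ gives (5). $\square$

## 5. Proof of Theorem 3

### 5.1 Sufficiency

Assume (b), and let $X$ be a field as in (a). Then (C), (A), and (1)–(3) for the cubic chain all hold. If $L_m=o(m)$, apply Theorem 1. Otherwise $L_m\ge cm$ for all $m$. Then $[m,2m]$ is covered by a bounded number of intervals $[m',m'+L_{m'}]$ with $m'\ge m$, so Theorem 2 applies.

In the counterexamples below, $(\omega_y)_{y\in\mathbb Z^d}$ is i.i.d., $T$ is the shift, and $\mathcal F_k=\sigma(\omega_y:y\le k)$. This filtration is commuting, and every generator is ergodic. A *sign* is a uniform $\pm1$ variable. The upper bounds on $\theta$ hold with $M_0=0$, hence for every $M_0$.

### 5.2 The series in (b) must converge

Let $\delta_j\ge0$ with $\sum_{j\ge1}\delta_j\le1/2$. We define the *cube field*. Independently, declare each cube $z+[0,2^j)^d$ active with probability $\delta_j/v_j$, and give it a sign. Store these data in $\omega_z$. If exactly one active cube contains $k$, let $X_k$ be its sign. Otherwise let $X_k=0$.

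Ignoring the cubes of side greater than $2^m$ changes $X_k$ with probability at most $\sum_{j>m}\delta_j$. The result is a centred function of the $\omega_y$ with $y\in k-[0,2^m)^d$. Hence
$$\gamma(2^m),\ \theta(2^m)\le8\sum_{j>m}\delta_j. \tag{12}$$

Suppose $\sum v_j\Gamma_j=\infty$. Put $\Gamma'_j=\min(\Gamma_j,1/v_j)$ and $\delta_j=\Gamma'_j-\Gamma'_{j+1}$. By (12), the cube field has the rates in (a). Also $2\sum v_j\delta_j\ge\sum v_j\Gamma'_j=\infty$.

Let $A_{j,z}$ be the number of sites whose only active cube is $z+[0,2^j)^d$. Given that this cube is active, $A_{j,z}$ has mean at least $v_j/2$. So $EA_{j,z}^2\ge v_j\delta_j/4$.

Given the set of active cubes, $S_n(X)$ is a weighted sum of independent signs. Its conditional variance $s_n^2$ is at least the sum of $A_{j,z}^2$ over the cubes contained in $[0,n)$. The ergodic theorem, applied to finitely many $j$ at a time, gives $s_n^2/|n|\to\infty$ in probability. The Paley–Zygmund inequality gives $P(S_n(X)^2\ge s_n^2/2)\ge1/12$. So $S_n(X)/\sqrt{|n|}$ is not tight, and (a) fails.

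### 5.3 The second condition in (b) is necessary

Now suppose that $\sum v_j\Gamma_j<\infty$ and that the second condition fails. Put $\delta_j=\Gamma_j-\Gamma_{j+1}$.

We build rare configurations, called towers, that carry fluctuations at many scales. Different scales occupy disjoint ranges of the first coordinate. Each scale sees the outcome of the previous one and chooses its position in the second coordinate accordingly. The fluctuations then add up in absolute value on a single box.

**Step 1: parameters.** Cut $[m,m+L_m]$ into $\lceil2d^2L_1\rceil$ equal pieces, and recall that $L_m\le L_1m$. This gives integer intervals $[a,b]$, with $a$ arbitrarily large, such that
$$b-a\le\frac{\min(a,L_a)}{2d^2},\qquad\sum_{j=a}^b\sqrt{v_j\Gamma_j}\ge c.$$
From $\sqrt{\Gamma_j}\le\sum_{i=j}^b\sqrt{\delta_i}+\sqrt{\Gamma_{b+1}}$ we get
$$\sum_{j=a}^b\sqrt{v_j\Gamma_j}\le2\sum_{j=a}^b\sqrt{v_j\delta_j}+2\sqrt{v_b\Gamma_{b+1}},$$
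and the last term tends to zero. So there is a fixed $c_0>0$ such that, for $a$ large, some residue class $\Lambda\subset[a,b]$ modulo 3 satisfies $\sum_{j\in\Lambda}\sqrt{v_j\delta_j}\ge2c_0$.

Fix an even integer $\kappa$ with $\kappa^{d/2}\ge2/c_0$. Define the integers
$$n=\kappa4^b,\qquad K_j=\lfloor\delta_jn^d/v_j\rfloor,\qquad R=2\kappa^d2^{a+2d(b-a)}.$$
Since $n^{d/2}=\kappa^{d/2}v_b$,
$$\sum_{j\in\Lambda}v_j\sqrt{K_j}\ge2c_0n^{d/2}-2v_b\ge c_0n^{d/2}. \tag{13}$$
For large $a$ we have $v_j\delta_j\le1$, so $K_j\le\kappa^d2^{2d(b-j)}$. It follows that
$$\sum_{j\in\Lambda}K_j2^j\le R,\qquad 2^b\le R,\qquad R^d\le Cv_a2^{L_a},\qquad R/n\le C2^{-a/2}. \tag{14}$$

Choose such data for each *generation* $g=1,2,\dots$, and put $R_0=1$. Take $a_1\ge3$ large, with $\Gamma_{a_1}\le1/4$. Let $a_g$ grow fast enough that $a_{g+1}>b_g$, $R_{g-1}<R_g\le n_g/2$, and
$$R_{g-1}R_g/n_g\to0,\qquad n_g^d\,\Gamma_{a_{g+1}}\to0. \tag{15}$$

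**Step 2: towers.** Let $\omega_y$ consist of the following independent variables: a sign $\zeta_y$, Bernoulli variables $\beta_y(g)$ of mean $n_g^{-d}$, and signs $\xi_y(g,w)$, for $g\ge1$ and $w\in\mathbb Z^d$.

Let $h_j$ be the function on $[0,2^j)$ that takes the values
$$1,\ 0,\ -1,\ -1,\ 0,\ 1,\ 0,\ 0$$
on the eight successive intervals of length $2^{j-3}$. Its partial sum $\sum_{u\le t}h_j(u)$ equals $2^{j-3}$ for $t$ in the second interval, and $-2^{j-3}$ for $t$ in the fifth.

Fix $g$ and a root $z\in\mathbb Z^d$. Let $j_1>\dots>j_s$ be the elements of $\Lambda_g$ with $K_j\ge1$. Put $w_i=\sum_{i'<i}K_{j_{i'}}2^{j_{i'}}$ and $t_1=0$. Stage $i$ of the tower $(g,z)$ consists of the cubes $y+[0,2^{j_i})^d$ with corners
$$y=z+(w_i+u2^{j_i})e_1+t_ie_2,\qquad0\le u<K_{j_i}.$$
The cube with corner $y$ has sign $\xi_y(g,y-z)$. Let $\Sigma_i$ be the sum of the signs of stage $i$, and put
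$$t_{i+1}=\begin{cases}t_i+2^{j_i-3}&\text{if }\Sigma_i\ge0,\\ t_i+4\cdot2^{j_i-3}&\text{if }\Sigma_i<0.\end{cases}$$
On the stage-$i$ cube with corner $y$, define $\tau_{g,z}(k)=\xi_y(g,y-z)\,h_{j_i}(k_2-y_2)$. Put $\tau_{g,z}=0$ outside the cubes.

The cubes of a tower have disjoint, deterministic ranges in the first coordinate. Each stage reads new signs, so the signs actually used are i.i.d. The event that a cube has corner $y$ depends only on signs stored at sites $\le y$, because the $t_i$ increase. Hence $\tau_{g,z}(k)$ is $\mathcal F_k$-measurable.

Since $j_{i+1}\le j_i-3$, we have the nesting
$$[t_{i+1},t_{i+1}+2^{j_{i+1}})\subset[t_{i+1},t_{i+1}+2^{j_i-3})\subset[t_i,t_i+2^{j_i}).$$
By (14), the tower therefore lies in $z+[0,R_g)^d$. The nesting also gives $t_{s+1}\in[t_{i+1},t_{i+1}+2^{j_i-3})$ for every $i$. So the random box $B_{g,z}=z+[0,R_g)\times[0,t_{s+1}]\times[0,R_g)^{d-2}$ satisfies
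$$\sum_{k\in B_{g,z}}\tau_{g,z}(k)=\frac18\sum_{i=1}^sv_{j_i}|\Sigma_i|.$$
We have $E|\Sigma_i|\ge\sqrt{K_{j_i}/3}$ and $\|\Sigma_i\|_2=\sqrt{K_{j_i}}$. By (13) and the Paley–Zygmund inequality,
$$P\Big(\sum_{k\in B_{g,z}}\tau_{g,z}(k)\ge\frac{c_0}{32}n_g^{d/2}\Big)\ge\frac1{12}. \tag{16}$$

**Step 3: the field.** Call the tower $(g,z)$ and its cubes *active* if $\beta_z(g)=1$. Define
$$Z_k=\sum_{g,z}\beta_z(g)\tau_{g,z}(k),\qquad X_k=\operatorname{sgn}(2Z_k+\zeta_k).$$
For $j\in\Lambda_g$, the expected number of active cubes of side $2^j$ containing a given site is $n_g^{-d}K_jv_j\le\delta_j$. So the sum defining $Z_k$ is almost surely finite, and
$$P(k\text{ lies in an active cube of side}\ge2^m)\le\Gamma_{m\vee a_1}. \tag{17}$$
The field $X$ is stationary, adapted and $\pm1$-valued. Let $Z^{<g}$ and $X^{<g}$ be the same fields built from the generations before $g$ only. At the site $k$, they depend only on the $\omega_y$ with $y\in k-[0,R_{g-1})^d$.

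**Step 4: the coefficient $\gamma$.** Fix $m\ge0$. Reverse $\zeta_0$. Also reverse each $\xi_y(g,y-z)$ for which $y$ is a possible corner of a cube of the tower $(g,z)$ that has side at most $2^m$ and contains $0$. This is a deterministic set of signs, so the reversal preserves probability. All these signs are stored in $(-2^m,0]^d$.

Within one tower, the reversed signs belong to alternative positions of a single cube, namely the one whose first-coordinate range contains $0$. Its actual position is decided by earlier stages and does not change. The other cubes of the same or earlier stages do not change at all. The cubes of later stages lie in $\{k_1>0\}$. This has two consequences.

- Let $Z'_0$ be the contribution to $Z_0$ of the cubes of side at most $2^m$. The reversal sends $2Z_0'+\zeta_0$ to its negative.
- The reversal fixes every $X_k$ with $k_1\le0$ and $\|k\|_\infty\ge2^m$.

Let $\mathcal G$ be either $\mathcal F^r_{-2^m}$ or $\sigma(X_k:k_1\le0,\ \|k\|_\infty\ge2^m)$. In both cases $E(\operatorname{sgn}(2Z_0'+\zeta_0)\mid\mathcal G)=0$. By (17),
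$$\|E(X_0\mid\mathcal G)\|_1\le2\Gamma_{m\vee a_1}.$$
Thus $X_0$ is centred, $\gamma(2^m)\le2\Gamma_{m\vee a_1}$, and both (C) and (D$_1$) hold. Moreover,
$$\sum_{k\ne0}|\operatorname{Cov}(X_0,X_k)|\le\sum_{k\neq0}\gamma(\|k\|_\infty)\le C_d\sum_{m\ge0}v_m\Gamma_{m\vee a_1}<1$$
if $a_1$ is large enough. So the limiting variance is positive.

For $g\ge2$, the reversal with $m=b_{g-1}$ also shows that $2Z_0^{<g}+\zeta_0$ has a symmetric law.

**Step 5: the coefficient $\theta$.** Given $m\ge1$, choose $g$ with $R_{g-1}\le2^m<R_g$. If $i_r,j_r\ge2^m$, then $X_i^{<g}X_j^{<g}$ is independent of $\mathcal F_0$. By (17), it differs from $X_iX_j$ with probability at most $2\Gamma_{a_g}$. Hence
$$\theta(2^m)\le8\Gamma_{a_g}\le C/v_{a_g}.$$
If $m\le a_g$, this is at most $C/v_m$. If $m>a_g$, then (14) gives $v_m<R_g^d\le Cv_{a_g}2^{L_m}$. In both cases $\theta(2^m)\le C2^{L_m}/v_m$. So $X$ has the rates in (a).

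**Step 6: failure of tightness.** Consider the event that exactly one active tower of generation $g$ has its root $z$ in $[-n_g,n_g)^d$, and that $z\in[0,n_g/2)^d$. Its probability is
$$2^{-d}(1-n_g^{-d})^{(2n_g)^d-1}\ge c.$$
The signs are independent of the $\beta$'s. So with probability at least $c/12$, this event occurs and the tower also satisfies the inequality in (16). Condition on such an outcome of all the generation-$g$ variables. Write $\tau=\tau_{g,z}$ and $B=B_{g,z}\subset[0,n_g)^d$.

No other active tower of generation $g$ meets $B$. By (15) and (17), with conditional probability tending to one, no active cube of a later generation meets $B$. In that case $X$ coincides on $B$ with
$$\widehat X_k=\operatorname{sgn}\big(2\tau(k)+2Z_k^{<g}+\zeta_k\big).$$
Since $\tau(k)\in\{0,\pm1\}$, the symmetry from Step 4 shows that $\widehat X_k$ has conditional mean $\pi_g\tau(k)$, where
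$$\pi_g=E\operatorname{sgn}(2+2Z_0^{<g}+\zeta_0)\ge1-2\Gamma_{a_1}\ge\tfrac12 .$$
So $S_B(\widehat X)$ has conditional mean at least $c_0n_g^{d/2}/64$. Conditionally, the $\widehat X_k$ are bounded by 1 and $R_{g-1}$-dependent. The conditional variance of $S_B(\widehat X)$ is therefore at most $(2R_{g-1}R_g)^d$, which is $o(n_g^d)$ by (15).

By Chebyshev's inequality, with probability bounded away from zero as $g\to\infty$, some box $B\subset[0,n_g)^d$ with sides at most $R_g$ has $S_B(X)\ge c_0n_g^{d/2}/128$. But $n_g^{-d/2}S_B(X)$ is the increment of $W_{(n_g,\dots,n_g)}(X)$ over a rectangle with sides at most $R_g/n_g\to0$. Hence these processes are not tight. $\square$

## 6. Proof of Corollary 4, and an example

Let $\ell_m\ge1$ be any sequence. Then $L^-_m=\inf_j\ell_j\max(1,m/j)$ is a gauge below $\ell_m$, and it tends to infinity if $\ell_m$ does. If $\ell_m=o(m^{\alpha/2})$ with $0<\alpha\le2$, then $L_m^+=\sup_j\ell_j\min(1,m/j)$ is a gauge above $\ell_m$, and $L_m^+=o(m^{\alpha/2})$. We now apply Theorem 3.

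*First row.* For sufficiency take $L_m=1$. For failure take $L=L^-$, with $\ell_m=\log_2\max(2,\inf_{t\ge2^m}\psi(t))$. Choose disjoint intervals $[m_g,m_g+2^g)$ with $L_{m_g}\ge2^g$. Let $\epsilon_j=4^{-g}$ on the $g$-th interval and $\epsilon_j=0$ elsewhere. Then $\Gamma_m=\sum_{j\ge m}\epsilon_j/v_j$ satisfies the first condition in (b), but not the second.

*Second row.* Take $\Gamma_m=m^{-\alpha}/v_m$. Use the gauge $L^+$ for sufficiency, and $L_m=\max(1,\varepsilon m^{\alpha/2})$ for failure.

*Third row.* Take $\Gamma_m=\gamma(2^m)$ and $L_m=dm$. $\square$

**Example.** Let $d\ge2$, and let $X$ be the cube field of §5.2 with $\delta_j=1/(3v_jj^2\log(j+1))$. Add an independent sign $\zeta_y$ to each $\omega_y$, and put
$$Y_k=U_kX_k,\qquad U_k=\Big(2+\frac13\sum_{i\ge0}(i+1)^{-3/2}\zeta_{k-ie_1}\Big)^{1/2}\in[1,2].$$
By independence, $E_0Y_k=E_0U_k\cdot E_0X_k$. So (12) gives $\gamma(t)=o(t^{-d}\log^{-2}t)$ for $Y$, and $Y$ satisfies the WIP by Corollary 4.

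Condition $E_0Y_{te_1}^2-EY_0^2$ on the $\zeta$'s and apply Khintchine's inequality. This gives $\theta(t)\ge c/t$, so (C′) fails.

Put $p_j=\delta_j/v_j$. Let $\chi_{j,z}$ be $p_j^{-1/2}$ times the sign of the cube $z+[0,2^j)^d$ if that cube is active, and $0$ otherwise. These variables are orthonormal, each is a centred function of $\omega_z$, and $E(\chi_{j,z}Y_k)\ge\sqrt{p_j}/2$ for $k$ in the cube. Bessel's inequality gives
$$\Big\|\prod_r(E_0^r-E^r_{-1})Y_k\Big\|_2\ge\tfrac12\sqrt{p_j}\qquad\text{for }k\in[0,2^j)^d,$$
$$\|E_0S_n(Y)\|_2\ge\tfrac12|n|\sqrt{v_{j-1}p_j}\qquad\text{for }\|n\|_\infty\le2^{j-1}.$$
Summing over dyadic shells, the Hannan and Maxwell–Woodroofe series are both at least $c\sum_j\sqrt{v_j\delta_j}=\infty$.
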